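\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\def\lam{\lambda}
\def\intR{\int_{-\infty}^{\infty}}

\begin{document}

\title[A short proof of Ford's zero-free region]{A short proof of Ford's
zero-free region\\ for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Ford's form of the Korobov--Vinogradov zero-free region from
Richert's bound by one application of Green's identity and one of the minimum
principle. The constant $0.05507$ is replaced by the slightly larger $1/18$,
and the numerical work can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Write $\ell(t)=(\log t)^{2/3}(\log\log t)^{1/3}$. It goes back to Korobov
\cite{Ko} and Vinogradov \cite{V} that, for a suitable $c>0$ and all large
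$|t|$, we have $\zeta(\beta+it)\ne0$ whenever
\begin{equation}\label{eq:VK}
1-\beta\le \frac{c}{\ell(|t|)}.
\end{equation}
Exponential sums enter the proof only through a growth estimate, usually stated
in the form due to Richert \cite{Ri}:
\begin{equation}\label{eq:R}
|\zeta(\sigma+it)|\le A|t|^{B(1-\sigma)^{3/2}}\log^{2/3}|t|
\qquad(|t|\ge3,\ \tfrac12\le\sigma\le1).
\end{equation}
Here $A$ and $B$ are positive constants. One may take $B=4.45$ (Ford
\cite{F2}) or $B=4.43795$ (Bellotti \cite{Be}). Our concern is the passage from
\eqref{eq:R} to \eqref{eq:VK}, whose efficiency is measured by $cB^{2/3}$.
Table 1 lists earlier values.

\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
\rule{0pt}{11pt}$cB^{2/3}$ & Source\\ \hline
$0.0269$ & Heath-Brown \cite{HB1}, 1992\\
$0.05507$ & Ford \cite{F1}, 2002\\
$0.05512$ & Nielsen \cite{N}, 2022\\
$0.05617$ & Mossinghoff, Trudgian and Yang \cite{MTY}, 2022\\ \hline
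\end{tabular}
\smallskip
\caption{}
\end{table}

The last two entries come from running Ford's argument with trigonometric
polynomials of degrees $5$ and $46$. We give a different and much shorter proof
of Ford's main result (\cite{F1}, Theorem 1), with $1/18=0.0555\ldots$ in place
of $0.05507$.

\begin{theorem}\label{thm1}
Assume \eqref{eq:R}. Then every zero $\beta+it$ of $\zeta(s)$ with $|t|$
sufficiently large satisfies
$$
1-\beta>\frac{B^{-2/3}}{18\,(\log|t|)^{2/3}(\log\log|t|)^{1/3}}.
$$
\end{theorem}

The proof uses a cosine polynomial and a weight, and it costs nothing to leave
them unspecified until the end. Let
\begin{equation}\label{eq:P}
P(\theta)=\sum_{j=0}^d b_j\cos j\theta\ge0\quad(\theta\in\mathbb R),
\qquad b_j\ge0,\quad b_1>0,
\end{equation}
and put $b=b_1+\dots+b_d$. For even $f$ write
$\widehat f(y)=\intR f(x)\cos(xy)\,dx$. Let $w$ be an even, compactly supported
$C^2$ function with
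\begin{equation}\label{eq:w}
w\ge0,\qquad \widehat w\ge0,\qquad w(0)=1,
\end{equation}
and put $W(z)=\int_0^\infty e^{-zx}w(x)\,dx$.

\begin{theorem}\label{thm2}
Assume \eqref{eq:R}, let $P$ and $w$ be as above, and set
$$
M=\frac{b_1W(0)-b_0W(-1)}{\bigl(\frac9{16}\,b^2(b_0+b)\bigr)^{1/3}}.
$$
If $0<c<MB^{-2/3}$, then no zero $\beta+it$ of $\zeta(s)$ with $|t|$
sufficiently large satisfies \eqref{eq:VK}.
\end{theorem}

Ford's proof combines two identities: a Jensen-type formula for $\zeta'/\zeta$
in a narrow strip (\cite{F1}, Lemma 2.2), and a smoothed explicit formula
involving all the zeros (Lemma 4.5). In the combination, the contribution of a
zero is not known to have a fixed sign. This makes it necessary to estimate the
Laplace transform of the weight in the complex plane (\S7), to count the zeros
in small discs about $1+ijt$ (Lemma 4.2), and to bound a sum over the remaining
zeros (Lemma 4.3). The right edge of the strip needs an argument of its own
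(Lemma 5.1). These steps are not just the price of explicit constants.
Nielsen's account \cite{N}, which treats only large $|t|$ and is the simplest
known to us, still relies on them, with a new proof of the last.

Here they are replaced by a single identity for a half-plane $\Re s>\alpha$
(Lemma \ref{lem:green}). We apply it to the test function
$$
k(x)=w(\lam x)\,P(tx)\,\frac{x}{\sinh\eta x},\qquad \alpha=1-\lam-\eta,
$$
where $\Re s=1-\lam$ is the edge of the zero-free region up to height $2dt$.
Each zero is then weighted by a harmonic function which vanishes on
$\Re s=\alpha$ and, thanks to the denominator $\sinh\eta x$, is non-negative on
$\Re s=1-\lam$. It is therefore non-negative between these lines, and the
unwanted zeros there can be discarded without being counted.

Several ingredients are borrowed. The use of a positive definite weight, placed
at the edge of the zero-free region, is due to Heath-Brown \cite{HB2}. The
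choice of $\eta$ and the shape of the constant $M$ are Ford's. Lemma
\ref{lem:green} is of a classical kind. It is a relative of Littlewood's lemma
and of Selberg's version with the weight $\sinh\cdot\cos$ (\cite{Se}, Lemma
14), and half-plane formulas for $\zeta(s)$ with $\alpha=\frac12$ appear in
Balazard, Saias and Yor \cite{BSY} and Kunik \cite{Ku}. The division by
$\sinh\eta x$ is modelled on the division by $\cosh(x/2)$ in the
Odlyzko--Poitou discriminant bounds \cite{Po}. Bellotti, Trudgian and Yang
\cite{BTY} use an approximation to a weight of the latter kind for the
classical zero-free region. What we believe to be new is the use of this test
function in the half-plane formula to pass from \eqref{eq:R} to \eqref{eq:VK}.

Far stronger zero-free regions, among them the half-plane $\Re s>\frac78$
\cite{O}, have recently been announced. They rest on much heavier methods, and
we use nothing from them. We do not treat the further results of \cite{F1}
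that give numerical ranges for $t$.

\section{A zero detector for a half-plane}

Throughout, $\rho$ runs over the non-trivial zeros of $\zeta(s)$, with
multiplicity. Besides the Euler product and the simple pole at $s=1$, we use
three textbook facts (\cite{D}, Chapters 12, 13 and 17 respectively).
\begin{itemize}
\item[(a)] The series $\sum_\rho|\rho|^{-2}$ converges.
\item[(b)] We have $1-\Re\rho\gg1/\log(|\Im\rho|+2)$ (de la Vall\'ee Poussin).
\item[(c)] There are arbitrarily large $V$ such that
$\frac{\zeta'}{\zeta}(\sigma\pm iV)\ll\log^2V$ uniformly for
$-1\le\sigma\le2$.
\end{itemize}

\begin{lemma}\label{lem:green}
Suppose that $\frac12\le\alpha<1$ and that $\zeta(s)\ne0$ on the line
$\Re s=\alpha$. Let $k$ be a real, even, compactly supported $C^2$ function
with $\widehat k\ge0$, and put
$$
H(\sigma+iy)=\intR k(x)\,\frac{\sinh((\sigma-\alpha)x)}{x}\,\cos(xy)\,dx.
$$
Then
\begin{equation}\label{eq:green}
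\sum_{n\ge2}\frac{\Lambda(n)k(\log n)}{n^\alpha\log n}
=H(1)-\sum_{\Re\rho>\alpha}H(\rho)
+\frac1{2\pi}\intR\widehat k(y)\log|\zeta(\alpha+iy)|\,dy,
\end{equation}
and the sum and integral on the right converge absolutely.
\end{lemma}

\begin{proof}
The function $H$ is harmonic in the plane, because
$\sinh((\sigma-\alpha)x)\cos(xy)$ is harmonic for each $x$. On the line
$\sigma=\alpha$ we have $H=0$ and $H_\sigma=\widehat k(y)$. Two integrations by
parts show that $H$, $H_\sigma$ and $H_y$ are $O_k(1/(1+y^2))$ for
$\alpha\le\sigma\le2$. By (a), the sum over $\rho$ converges absolutely.

Let $u=\log|\zeta|$, and let $R$ be the rectangle $\alpha\le\sigma\le2$,
$|y|\le V$, with $V$ as in (c). The Laplacian of $u$ consists of a point mass
$2\pi$ at each zero and $-2\pi$ at the pole. Hence Green's identity gives
$$
2\pi\sum_{\rho\in R}H(\rho)-2\pi H(1)
=\int_{\partial R}\Bigl(H\frac{\partial u}{\partial\nu}
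-u\frac{\partial H}{\partial\nu}\Bigr)|ds|,
$$
where $\nu$ is the outward normal. On the horizontal sides
$|\nabla u|=|\zeta'/\zeta|\ll\log^2V$, and integration from $\sigma=2$ gives
$u\ll\log^2V$ as well. So these sides contribute $o(1)$ as $V\to\infty$. The
left side contributes $\int_{-V}^V\widehat k(y)u(\alpha+iy)\,dy$.

On the right side we insert the absolutely convergent series
$$
u(\sigma+iy)=\sum_{n\ge2}\frac{\Lambda(n)}{n^\sigma\log n}\cos(y\log n)
$$
and its derivative in $\sigma$. By Fourier inversion, with $x=\log n$,
\begin{align*}
\intR\bigl(xH+H_\sigma\bigr)(2+iy)\cos(xy)\,dy
&=2\pi k(x)\bigl(\sinh((2-\alpha)x)+\cosh((2-\alpha)x)\bigr)\\
&=2\pi k(\log n)\,n^{2-\alpha}.
\end{align*}
The contribution of this side therefore tends to $-2\pi$ times the sum over $n$
in \eqref{eq:green}.

This proves \eqref{eq:green}, with the integral understood as a limit over our
sequence of intervals $[-V,V]$. Since $0\le\widehat k(y)\ll1/(1+y^2)$ and
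$\zeta(\alpha+iy)$ grows at most polynomially, the positive part of the
integrand is integrable. The limit is finite, so the negative part is
integrable too.
\end{proof}

\section{The functions $h$ and $p$}

From here on, implied constants depend at most on $A$, $B$, $P$, $w$ and $c$.
Let
\begin{equation}\label{eq:par}
0<\lam\le\eta\le\tfrac14,\qquad \alpha=1-\lam-\eta,
\end{equation}
and define
\begin{align*}
h(\delta,y)&=\intR w(\lam x)\,\frac{\sinh\delta x}{\sinh\eta x}\,
\cos(xy)\,dx,\\
p(y)&=\frac{\eta}{2\pi}\,\frac{\partial h}{\partial\delta}(0,y)
=\frac1{2\pi}\intR w(\lam x)\,\frac{\eta x}{\sinh\eta x}\,\cos(xy)\,dx.
\end{align*}

\begin{lemma}\label{lem:h}
Suppose \eqref{eq:par} holds and $0\le\delta\le\eta+\lam$.
\begin{itemize}
\item[(i)] For $y\ne0$ we have $h(\delta,y)\ll\eta^2\lam^{-1}y^{-2}$ and
$p(y)\ll y^{-2}$.
\item[(ii)] If $\delta\le\eta$, then $h(\delta,y)\ge0$ for all real $y$. Also
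$p\ge0$ and $\intR p(y)\,dy=1$.
\item[(iii)] If $\lam/\eta\to0$ and $(\delta-\eta)/\lam\to\kappa\in\mathbb R$,
then $\lam h(\delta,0)\to2W(-\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Uniformly for $0\le a\le2$, the function $\sinh(av)/\sinh v$ and its first
two derivatives in $v$ are $O(e^{(a-1)|v|})$. For $|v|\le1$ this holds because
the function is smooth in $(a,v)$. For $|v|\ge1$ it follows from
\begin{equation}\label{eq:ratio}
\frac{\sinh av}{\sinh v}=e^{(a-1)|v|}\,\frac{1-e^{-2a|v|}}{1-e^{-2|v|}}.
\end{equation}
Take $a=\delta/\eta$ and $v=\eta x$. On the support of $w(\lam x)$ we have
$|x|\ll1/\lam$, and so $e^{(a-1)|v|}\le e^{\lam|x|}\ll1$. Thus
$w(\lam x)\sinh(\delta x)/\sinh(\eta x)$ is $O(1)$ and its second derivative is
$O(\eta^2)$. Integrating by parts twice gives the bound for $h$. Likewise the
second derivative of $w(\lam x)\,\eta x/\sinh(\eta x)$ is
$O(\eta^2e^{-\eta|x|/2})$, which gives $p(y)\ll\eta y^{-2}$.

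(ii) The function $h$ is harmonic in $(\delta,y)$. On the edges of the strip
$0\le\delta\le\eta$ it takes the values
$$
h(0,y)=0,\qquad h(\eta,y)=\lam^{-1}\widehat w(y/\lam)\ge0,
$$
and by (i) it tends to $0$ uniformly in the strip as $|y|\to\infty$. The
minimum principle gives $h\ge0$ in the strip. Since $h(0,y)=0$, it follows that
$p\ge0$. By Fourier inversion, the integral of $p$ is $w(0)=1$.

(iii) We have
$$
\lam h(\delta,0)=2\int_0^\infty w(x)\,
\frac{\sinh(\delta x/\lam)}{\sinh(\eta x/\lam)}\,dx.
$$
The integrand is $O(1)$ by the proof of (i), and by \eqref{eq:ratio} it tends
to $w(x)e^{\kappa x}$ for each $x>0$. Now apply bounded convergence.
\end{proof}

\section{An average bound for $\zeta(s)$}

The hypothesis \eqref{eq:R} is used only in the next lemma. For $\tau\ge0$ put
$$
J(\tau)=B(\eta+\lam)^{3/2}\log(\tau+3)
+\log\bigl(\log^{2/3}(\tau+3)+1/\eta\bigr).
$$

\begin{lemma}\label{lem:J}
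Suppose \eqref{eq:R} and \eqref{eq:par} hold. Then for every real $\tau$,
$$
\intR p(y)\log|\zeta(\alpha+i\tau+iy)|\,dy\le J(|\tau|)+O(1).
$$
\end{lemma}

\begin{proof}
For all real $v$ we have $\log|\zeta(\alpha+iv)|\le J(|v|)+O(1)$. For $|v|\ge3$
this follows from \eqref{eq:R}, and for $|v|\le3$ it follows from
$\zeta(s)=1/(s-1)+O(1)$ and $1-\alpha\ge\eta$. Replacing $\tau$ by $\tau+y$
multiplies each of $|\tau|+3$ and $\log(|\tau|+3)$ by at most $1+|y|$. Hence
$$
J(|\tau+y|)\le J(|\tau|)+(B+1)\log(1+|y|).
$$
By Lemma \ref{lem:h}, $p$ is a probability density with $p(y)\ll y^{-2}$, so
the last term has average $O(1)$.
\end{proof}

\section{An inequality for a zero near the edge}

\begin{lemma}\label{lem:main}
Suppose \eqref{eq:R} and \eqref{eq:par} hold, and that $\zeta(s)\ne0$ on
$\Re s=\alpha$. Let $\beta+it$ be a zero with $\beta>\alpha$ and $t\ge3$, and
suppose that
\begin{equation}\label{eq:edge}
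\Re\rho\le1-\lam\quad\text{whenever}\quad|\Im\rho|\le2dt.
\end{equation}
Then
\begin{equation}\label{eq:main}
b_1h(\beta-\alpha,0)-b_0h(\eta+\lam,0)
\le\frac1\eta\sum_{j=0}^db_jJ(jt)+O\Bigl(\frac1\eta+\frac{\eta^2}{\lam}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In Lemma \ref{lem:green} take $k(x)=w(\lam x)P(tx)\,x/\sinh(\eta x)$. Expanding
$P$, we find
\begin{align}
H(\alpha+\delta+iy)&=\frac12\sum_{j=0}^db_j
\bigl(h(\delta,y-jt)+h(\delta,y+jt)\bigr),\label{eq:H}\\
\widehat k(y)&=\frac\pi\eta\sum_{j=0}^db_j\bigl(p(y-jt)+p(y+jt)\bigr)\ge0.
\label{eq:khat}
\end{align}
Since $k\ge0$, the left side of \eqref{eq:green} is non-negative. We bound the
three terms on the right.

For the pole, \eqref{eq:H} and Lemma \ref{lem:h}(i) give
$$
H(1)=b_0h(\eta+\lam,0)+O(\eta^2/\lam).
$$

Next let $\Re\rho>\alpha$. If $|\Im\rho|>2dt$, then
$|\Im\rho\pm jt|\ge\frac12|\Im\rho|$ for all $j\le d$, and so
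$H(\rho)\ll\eta^2\lam^{-1}|\rho|^{-2}$. If $|\Im\rho|\le2dt$, then
$\Re\rho-\alpha\le\eta$ by \eqref{eq:edge}, so every term of $H(\rho)$ in
\eqref{eq:H} is non-negative by Lemma \ref{lem:h}(ii). Of these terms we keep
only $\frac12b_1h(\beta-\alpha,0)$, once for each of the zeros $\beta\pm it$.
Using (a), we obtain
$$
\sum_{\Re\rho>\alpha}H(\rho)\ge b_1h(\beta-\alpha,0)-O(\eta^2/\lam).
$$

Finally, by \eqref{eq:khat} and Lemma \ref{lem:J}, the last term of
\eqref{eq:green} is at most $\eta^{-1}\sum_jb_jJ(jt)+O(1/\eta)$.
\end{proof}

\section{The proof of Theorem 2}

Suppose that there are zeros $\beta_0+iT$ with $T$ arbitrarily large and
$1-\beta_0\le c/\ell(T)$. Since the zeros are symmetric about the real axis, it
suffices to deduce that $c\ge MB^{-2/3}$. All limits below are taken as
$T\to\infty$ through these ordinates.

We first pass to a zero that is almost the rightmost one up to $2d$ times its
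height. By (b), the quantity $(1-\Re\rho)\log^2(T+|\Im\rho|)$ tends to infinity
with $|\Im\rho|$. It therefore attains its minimum at some zero $\beta+it$ with
$t\ge0$. Comparison with $\beta_0+iT$ gives
$$
(1-\beta)\log^2(T+t)\le\frac{c\log^2(2T)}{\ell(T)}.
$$
In particular $\beta\to1$, and so $t\to\infty$ by (b). For large $x$ the
function $\ell(x)$ increases and $\ell(x)/\log^2x$ decreases. Hence
\begin{equation}\label{eq:small}
(1-\beta)\,\ell(t)\le(1-\beta)\log^2(T+t)\,\frac{\ell(T)}{\log^2T}\le c+o(1).
\end{equation}
Let $\lam>0$ be the least value of $1-\Re\rho$ over the zeros with
$|\Im\rho|\le2dt$, so that \eqref{eq:edge} holds. By the choice of $\beta+it$,
\begin{equation}\label{eq:close}
\lam\le1-\beta\le\lam\,\frac{\log^2(T+2dt)}{\log^2(T+t)}=(1+o(1))\lam.
\end{equation}

Now write $L_1=\log t$ and $L_2=\log\log t$, and choose
$$
\eta=(1+o(1))\Bigl(\frac{EL_2}{BL_1}\Bigr)^{2/3},
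\qquad E=\frac{4(b_0+b)}{3b},
$$
so that no zero has real part $\alpha=1-\lam-\eta$. This excludes only
countably many values of $\eta$. By \eqref{eq:small} and \eqref{eq:close},
\begin{equation}\label{eq:ratio2}
\frac{\lam L_2}{\eta}=(1+o(1))\Bigl(\frac BE\Bigr)^{2/3}\lam\,\ell(t)
\le\Bigl(\frac BE\Bigr)^{2/3}c+o(1).
\end{equation}
Thus $\lam/\eta\to0$ and $\eta\to0$, while $\beta-\alpha=\eta-o(\lam)$ by
\eqref{eq:close}. So Lemma \ref{lem:main} applies when $T$ is large.

Since $B(\eta+\lam)^{3/2}L_1\sim EL_2$ and $\log(1/\eta)\sim\frac23L_2$, we have
$J(0)\sim\frac23L_2$ and $J(jt)\sim(E+\frac23)L_2$ for $1\le j\le d$. Therefore
$$
\sum_{j=0}^db_jJ(jt)\sim\bigl(bE+\tfrac23(b_0+b)\bigr)L_2=2(b_0+b)L_2.
$$
Multiply \eqref{eq:main} by $\lam/2$. The error term becomes
$O(\lam/\eta+\eta^2)=o(1)$. On the left we use Lemma \ref{lem:h}(iii) with
$\kappa=0$ and $\kappa=1$, and on the right we use \eqref{eq:ratio2}. In the
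limit,
$$
b_1W(0)-b_0W(-1)\le(b_0+b)\Bigl(\frac BE\Bigr)^{2/3}c
=\Bigl(\frac9{16}\,b^2(b_0+b)\Bigr)^{1/3}B^{2/3}c.
$$
This is the required inequality $c\ge MB^{-2/3}$. \qed

\section{The proof of Theorem 1}

It remains to choose $w$ and $P$ so that $M>1/18$. Let $g(v)=v(1-v)$ on $[0,1]$
and $g(v)=0$ elsewhere, and put $w(x)=30\intR g(v)g(v+x)\,dv$. Then $w$
vanishes for $|x|\ge1$, and
$$
w(x)=(1-|x|)^3(1+3|x|+x^2)=1-5x^2+5|x|^3-|x|^5\qquad(|x|\le1).
$$
This is a $C^2$ function, and it satisfies \eqref{eq:w} because
$\widehat w(y)=30\,\bigl|\int_0^1g(v)e^{ivy}\,dv\bigr|^2$. Direct integration
gives
$$
W(0)=\tfrac5{12},\qquad W(-1)=30e-81<0.5485.
$$

As in \cite{MTY}, we take $P$ to be a squared modulus. With $z=e^{i\theta}$, let
\begin{align*}
P(\theta)&=\tfrac12\bigl|5+14z+20z^2+19z^3+12z^4+3z^5-z^6-z^7+z^8\bigr|^2\\
&=569+991\cos\theta+647\cos2\theta+295\cos3\theta+75\cos4\theta\\
&\qquad+\cos6\theta+9\cos7\theta+5\cos8\theta.
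\end{align*}
Then \eqref{eq:P} holds with $b_0=569$, $b_1=991$, $b=2023$ and $b_0+b=2592$.
Since $\frac9{16}\cdot2592=2\cdot9^3$ and $2\cdot2023^2=8185058<201.6^3$, we get
$$
M>\frac{991\cdot\frac5{12}-569\cdot0.5485}{9\cdot201.6}
>\frac{100.8}{1814.4}=\frac1{18}.
$$
Theorem \ref{thm1} now follows from Theorem \ref{thm2} with $c=B^{-2/3}/18$.
\qed

\medskip

{\bf Remarks.}
The simplification loses nothing in the asymptotic constant. Heath-Brown's
weight (\cite{F1}, \S6) is the convolution square of an even, non-negative,
compactly supported Lipschitz function, so after normalization it is admissible
in Theorem \ref{thm2}. For this weight the numerator of $M$ is $b_0\cos^2\theta$
in the notation of \cite{F1}, \S7, and $M$ is the quantity optimized in
\cite{F1}, \cite{N} and \cite{MTY}. Inserting the polynomials of those papers
recovers the last three entries of Table 1.

The saving that Ford obtains in his Lemma 5.1, by applying the trigonometric
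inequality a second time on the line $\Re s=1+\eta$, is automatic here. His term
$b_0\log\zeta(1+\eta)$ corresponds to the term $b_0J(0)$ of \eqref{eq:main}.

\end{document}
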